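\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{When do periodic data force Fourier decay?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by the existence of linear IFSs that are not conjugate to self-similar ones, we determine exactly which periodic data force polynomial Fourier decay of a self-conformal measure. We do so for hyperbolic IFSs on $[0,1]$ whose regularity is anywhere between $C^{1+\alpha}$ and $C^\infty$. The answer is given by one number $H$, the exponential rate at which the multipliers of periodic points spread out. If $H>0$, every IFS with these periodic data has polynomial decay. If $H=0$, a generic one has none, where above $C^2$ we mean generic among the linear ones. The dividing line is not linearity: $H>0$ for some linear $C^\infty$ systems, and $H=0$ for some systems that are $C^r$ for all $r<2$ and are not conjugate to any $C^2$ system. We also show that, for every slope, a generic $C^\infty$ pseudo-affine IFS has no polynomial decay.
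\end{abstract}

\section{Introduction}

Let $\A=\{0,\dots,d-1\}$, where $d\geq2$. By a \emph{hyperbolic IFS} we mean a family $\Phi=\{f_i\}_{i\in\A}\subseteq C^r([0,1])$, for some $r>1$, such that $0<f_i'<1$ and
$$0=f_0(0)<f_0(1)<f_1(0)<\dots<f_{d-1}(0)<f_{d-1}(1)=1.$$
Its attractor $X=\bigcup_i f_i(X)$ is a Cantor set. Fix a probability vector $\p=(p_i)_{i\in\A}$ with positive entries. The \emph{self-conformal measure} $\mu=\mu_\Phi$ is the probability measure with $\mu=\sum_i p_i\, f_i\mu$. It has \emph{polynomial Fourier decay} if, for some $\eta>0$,
$$\widehat\mu(\xi):=\int \e(\xi x)\,d\mu(x)=O(|\xi|^{-\eta}),\qquad\text{where } \e(x)=e^{2\pi i x}.$$
Finally, a $C^2$ IFS is \emph{linear} if $f_i''=0$ on $X$ for every $i$.

Algom, Rodriguez Hertz and Wang \cite{ARW}, and Baker and Sahlsten \cite{BS}, proved polynomial decay for every $C^2$ IFS that is not conjugate to a linear one. Their theorem leaves two ranges unexplained.

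The first consists of the linear systems. Answering a question of Hochman, Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS} showed that there are many more of these than the self-similar ones. Their examples are \emph{pseudo-affine}, meaning that all the $f_i'$ equal one constant $\lambda$ on $X$. In the sequel \cite{ABRS2} they found such a system, with $\lambda^{-1}$ a Pisot number, whose measure has no decay at all. Baker and Banaji \cite{BB} constructed self-similar measures, and smooth images of them, with very slow decay.

The second range is regularity below $C^2$, where linearity is not even defined. Here Leclerc, Paukkonen and Sahlsten \cite{LPS} found a sufficient condition for polynomial decay, and pointed to the problem of a characterization.

The sufficient conditions above concern only the derivatives of the maps. By the Liv\v{s}ic Theorem \cite{Liv}, the derivative cocycle is determined up to a coboundary by the following data. For a non-empty word $w=w_1\cdots w_n$ put $F_w=f_{w_1}\circ\dots\circ f_{w_n}$ and
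$$\ell(w)=-\log F_w'(x^*),\qquad\text{where } F_w(x^*)=x^*.$$
We call $\ell$ the \emph{periodic data} of $\Phi$. Two IFSs with the same periodic data are \emph{isospectral}. Conjugate systems are isospectral, and the examples in \cite{ABRS} show that the converse is false. One cannot expect periodic data to rule out decay, since a change of coordinates can create it \cite{Kau,Ek}. So the question to ask is the following.

\begin{Question}\label{Q}
Which periodic data force polynomial Fourier decay? That is, for which $\Phi$ does $\mu_\Psi$ have polynomial decay for every $\Psi$ isospectral to $\Phi$?
\end{Question}

In this paper we answer Question \ref{Q}. Write $\PP$ for the product measure defined by $\p$ on $\A^n$ and on $\A^\N$.

\begin{defn}
For $n\geq1$ and $\delta>0$ let
$$Q_n(\delta)=\sup_{u,\,x}\ \PP\{w\in\A^n:\ |\ell(uw)-x|\leq\delta\},$$
where $u$ runs over all finite words and $x$ over $\R$. The \emph{multiplier entropy} is
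$$H(\Phi,\p)=\liminf_{n\to\infty}\ -\frac1n\log Q_n(e^{-n}).$$
\end{defn}

For $1<s\leq\infty$ let $C^{s-}=\bigcap_{r<s}C^r$, with the topology given by all the $C^r$ norms. Thus $C^{\infty-}=C^\infty$. Let $\LL^s$ be the space of hyperbolic IFSs of class $C^{s-}$, \emph{required to be linear when $s>2$}. Let $\LL^s(\Phi)$ be the set of its members that are isospectral to $\Phi$. These are $G_\delta$ subsets of a Fr\'echet space, so they are Baire spaces.

\begin{thm}\label{A}
Let $1<s\leq\infty$ and let $\Phi$ be a hyperbolic IFS of class $C^{s-}$.
\begin{enumerate}[a.]
\item If $H(\Phi,\p)>0$, then $\mu_\Psi$ has polynomial Fourier decay for every hyperbolic IFS $\Psi$ isospectral to $\Phi$.
\item If $H(\Phi,\p)=0$, then $\LL^s(\Phi)$ contains a conjugate of $\Phi$, and for a residual set of $\Psi\in\LL^s(\Phi)$ the measure $\mu_\Psi$ does not have polynomial Fourier decay.
\end{enumerate}
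In particular, the periodic data of $\Phi$ force polynomial decay in the class $C^{s-}$ if and only if $H(\Phi,\p)>0$.
\end{thm}

Part a.\ is proved by the sum-product method of Bourgain and Dyatlov \cite{BD}, as developed in \cite{SS,LPS}. Its hypothesis is a periodic-orbit relative of the condition (QNL) of \cite{LPS}. The main contribution is Part b., which says that the non-concentration needed by this method is \emph{necessary}. It makes no arithmetic assumption on the multipliers.

Our second result compares the condition $H>0$ with non-linearity.

\begin{thm}\label{B}
The following statements hold for every $\p$.
\begin{enumerate}
\item If $\Phi$ is of class $C^{s-}$ with $s>2$, and is not $C^{s-}$-conjugate to a linear hyperbolic IFS, then $H>0$.
\item There is a linear $C^\infty$ hyperbolic IFS with $H>0$.
\item If every $f_i'$ is locally constant on $X$, then $H=0$. There is also a linear $C^\infty$ hyperbolic IFS with $H=0$ that is not isospectral to any such system.
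\item There is a hyperbolic IFS of class $C^{2-}$ with $H=0$ that is not isospectral to any $C^2$ system, nor to any system whose derivatives are locally constant on the attractor.
\end{enumerate}
\end{thm}

The examples in Theorem \ref{B} have two generators and do not depend on $\p$. By Part (2), there are linear systems on which decay is forced just as it is on the non-linear ones. In the other direction we obtain the following.

\begin{cor}\label{C}
Fix $\p$.
\begin{enumerate}
\item Let $\lambda_i>0$ with $\sum_i\lambda_i<1$. Among the $C^\infty$ hyperbolic IFSs with $f_i'\equiv\lambda_i$ on the attractor, a generic one has a self-conformal measure without polynomial Fourier decay.
\item For $d=2$ there is a hyperbolic IFS, of class $C^r$ for all $r<2$, whose measure does not have polynomial Fourier decay. It is not $C^1$-conjugate to any $C^2$ system, nor to any system whose derivatives are locally constant on the attractor.
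\end{enumerate}
\end{cor}

For self-similar measures, polynomial decay holds for all ratios outside a set of dimension zero, by the theorems of Erd\H{o}s \cite{Er}, Kahane \cite{Kah} and Solomyak \cite{Sol}. Part (1) shows that the pseudo-affine analogue fails at \emph{every} slope. Part (2) shows that the theorem of \cite{ARW,BS} does not extend to any $r<2$.

Let us describe the proof of Theorem \ref{A}, Part b. Changing the gaps of $X$, as in \cite{ABRS}, we build isospectral deformations in which the points of the attractor depend linearly on the parameters. Smoothness allows a parameter to react only to a short window of the coding. If $H=0$, then on a set of subexponentially small measure the position of a point is a sum of functions of such windows, plus a short tail. We choose the parameters at random according to a Riesz product. In expectation, this cancels the window functions and replaces $\PP$ by a \emph{positive} measure on the set in question. What remains is the law of the tail. It has a sharp left edge, which produces a large Fourier coefficient.

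Some problems remain. Theorem \ref{A} does not decide whether an individual system with $H=0$ has polynomial decay. That problem includes Bernoulli convolutions. Part b.\ loses an arbitrarily small amount of regularity when $s$ is finite, and its proof needs the gaps of $X$. We also do not know which periodic data force the \emph{set} $X$ to have positive Fourier dimension.

\subsection{Organization of the paper}
Section \ref{S2} collects standard estimates and a reformulation of $H=0$. In Section \ref{S3} we construct the isospectral deformations. Theorem \ref{A} and Corollary \ref{C} are proved in Section \ref{S4}, where the main step is Proposition \ref{main}. Theorem \ref{B} is proved in Section \ref{S5}, independently of Sections \ref{S3} and \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Regularity}
For an integer $k\geq0$ and $0<\beta<1$ we write $C^{k+\beta}$ for $C^{k,\beta}$. From now on $r$ and $r_1$ denote non-integers. Fix $\rho\in C_c^\infty((0,1))$ with $\rho\geq0$ and $\int\rho=1$. For an interval $I$, let $\rho_I$ be $\rho$ composed with the increasing affine map from $I$ onto $(0,1)$, extended by zero. It has mean $1$ on $I$.

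\begin{lem}\label{glue}
Let $Y\subset[0,1]$ be a compact null set containing $0$ and $1$, and let $g:[0,1]\to[-M,M]$ satisfy $|g(x)-g(y)|\leq M|x-y|^{\min\{1,k+\beta\}}$ on $Y$. Suppose that on the closure of each gap of $Y$ the function $g$ is $C^k$, the $\beta$-H\"older constant of $g^{(k)}$ is at most $M$, and $g',\dots,g^{(k)}$ vanish at the endpoints. Then $\|g\|_{C^{k+\beta}}=O(M)$, and $g',\dots,g^{(k)}$ vanish on $Y$.
\end{lem}

\begin{proof}
Put $g_0=g$. For $1\leq j\leq k$ let $g_j=g^{(j)}$ on the gaps and $g_j=0$ on $Y$. Comparing two points through the endpoints of their gaps, we see that $g_k$ is $\beta$-H\"older and that $g_0,\dots,g_{k-1}$ are Lipschitz, with constants $O(M)$. Since $Y$ is null, $g_j'=g_{j+1}$ almost everywhere for $j<k$. Since $g_{j+1}$ is continuous, this holds everywhere.
\end{proof}

\subsection{Some properties of hyperbolic IFSs}
For a word $w$ let $K_w=F_w([0,1])$, and let $y_w=F_w(0)\in X$ be its left endpoint. For $a\in\A^\N$ let $a|n=a_1\cdots a_n$, and let $x_a$ be the point in $\bigcap_nK_{a|n}$. Thus $\mu$ is the law of $x_a$ under $\PP$. The shift is denoted by $\sigma$. A word $b$ \emph{occurs in $a$ at $n$} if $\sigma^na$ begins with $b$. Fix constants $0<\lambda_-<f_i'<\lambda_+<1$.

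Let $\Phi$ be of class $C^{1+\alpha}$. We use the usual distortion estimates
\begin{equation}\label{dist}
F_u'\asymp|K_u|,\qquad |K_{uw}|\asymp|K_u||K_w|,\qquad \osc_{K_w}\log F_u'=O(|K_w|^\alpha).
\end{equation}
If $w$ is the longest common prefix of $a\neq a'$, then $|x_a-x_{a'}|\asymp|K_w|$. It follows that $X$ is null, and that $\mu(I)=O(|I|^c)$ for all intervals $I$ and some $c>0$. The fixed point of $F_{v\omega w}$ lies in $K_v$, so the chain rule gives
\begin{equation}\label{per}
-\ell(v\omega w)=\log F_{v\omega}'(y_w)+\log F_w'(y_v)+O(|K_v|^\alpha+|K_w|^\alpha).
\end{equation}
Also, $\ell$ is invariant under cyclic permutations of a word.

If $\Phi$ is of class $C^r$, then
\begin{equation}\label{high}
\sup_u\|\log F_u'-\log F_u'(0)\|_{C^{r-1}}<\infty .
\end{equation}
This standard bound follows by induction on $\lfloor r\rfloor$, on writing $\log F_u'$ as a sum of terms $\log f_i'\circ F_w$, whose variable parts decay exponentially in $|w|$. If $\Phi\in\LL^s$, then for every $1<r<s$
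\begin{equation}\label{flat}
\osc_{K_w}\log F_u'=O(|K_w|^{r-1}).
\end{equation}
For $r<2$ this is \eqref{dist}. For $r>2$ the function $F_u''$ vanishes on the perfect set $X$, and hence so do its derivatives. So \eqref{flat} follows from \eqref{high} and Taylor's formula at $y_w$. The constants in these estimates are uniform along convergent sequences in $\LL^s$.

By \eqref{dist}, changing one letter of $w\in\A^n$ changes $\log|K_w|$ by $O(1)$. Also the mean of $\log|K_w|$ is almost additive in $n$, so it equals $-\chi n+O(1)$ for some $\chi>0$. McDiarmid's inequality \cite{McD} now shows that, for each fixed $\eps>0$, all $\omega\in\A^N$ outside a set of exponentially small measure satisfy
\begin{equation}\label{reg}
\big|\log|K_w|+\chi|w|\big|\leq\eps N\qquad\text{for every subword $w$ of $\omega$}.
\end{equation}

\subsection{Zero multiplier entropy}

\begin{lem}\label{conc}
Suppose $H(\Phi,\p)=0$. Then along a sequence $N\to\infty$ of multiples of $3$ there are a word $v$ with $|v|\geq N$, a point $y\in X$, a number $A>0$ and a set $\G\subseteq\A^N$, all depending on $N$, such that
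\begin{equation}\label{G}
\PP(\G)\geq e^{-o(N)},\qquad \big|\log F_{v\omega}'(y)-\log A\big|\leq\delta_N\quad\text{for all }\omega\in\G,
\end{equation}
where $N^{-1}\log\delta_N\to-\infty$.
\end{lem}

\begin{proof}
Along a sequence of $n$ there are $u$ and $x$ such that $|\ell(uw)-x|\leq e^{-n}$ on a set of $w\in\A^n$ of measure at least $e^{-\eps_nn}$. Here $\eps_n\to0$, and we may assume $\eps_n\geq1/n$. Put $N=3\lceil n\sqrt{\eps_n}\rceil$ and write $w=w'\omega w''$, with $|\omega|=N$ and $|w'|,|w''|\geq n/4$. By Fubini's theorem we can fix $w'$ and $w''$ so that the set $\G$ of remaining choices of $\omega$ has measure at least $e^{-\eps_nn}=e^{-o(N)}$. Take $v=uw'$ and $y=y_{w''}$. By \eqref{per}, the claim holds with $\delta_N=e^{-n}+O(\lambda_+^{\alpha n/4})$, and $n/N\to\infty$.
\end{proof}

\section{Isospectral deformations}\label{S3}

\subsection{A change of coordinates}
We first remove the prefix $v$ from \eqref{G}.

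\begin{lem}\label{coord}
Let $\Phi\in\LL^s$ have $H(\Phi,\p)=0$. Along the sequence of Lemma \ref{conc} there are diffeomorphisms $g_N\to\mathrm{id}$ in $C^{s-}$ such that $\Phi_N=g_N\Phi g_N^{-1}$ lies in $\LL^s$, converges to $\Phi$, and satisfies \eqref{G} with $v$ empty, for suitable $y$, $A$ and $\G$.
\end{lem}

\begin{proof}
After shrinking $\G$ by a factor of at most $d^{\sqrt N}$ in measure, all its words have the same prefix $M$ of length $\lfloor\sqrt N\rfloor$. Let
$$G(x)=y_M+\frac{F_v(x)-F_v(y_M)}{F_v'(y_M)}.$$
Choose a smooth cutoff $\varphi$ that equals $1$ near $K_M$, vanishes near $X\setminus K_M$, is supported within distance $|K_M|$ of $K_M$, and has $\varphi^{(j)}=O(|K_M|^{-j})$. Put $g=\mathrm{id}+\varphi\cdot(G-\mathrm{id})$.

Let $1<r<r_1<s$. The function $G-\mathrm{id}$ is bounded in $C^{r_1}$ by \eqref{high}. It vanishes at $y_M$ together with all its derivatives of order less than $r_1$. Hence $\|g-\mathrm{id}\|_{C^r}=O(|K_M|^{r_1-r})\to0$. If $s>2$ then $g''=0$ on $X$, so conjugation by $g$ preserves linearity.

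Let $g_N$ be $g$ followed by the affine map that makes it fix $0$ and $1$. On $K_M$ the function $g_N'$ is a constant multiple of $F_v'$. So for $\omega\in\G$ the derivative of $g_NF_\omega g_N^{-1}$ at $g_N(y)$ is a constant multiple of $F_{v\omega}'(y)$.
\end{proof}

\subsection{The key construction}
Let $\Phi\in\LL^s$. A \emph{parameter} is a finitely supported family $t=(t_b)$ of real numbers, indexed by the words $b$ that contain at least two different letters. Put
$$S_b(a)=\sum_{n:\ b\text{ occurs in $a$ at }n}F_{a|n}'(y_b),\qquad V_t(a)=\sum_bt_bS_b(a),\qquad \|t\|_r=\sup_b\frac{|t_b|}{|K_b|^r}.$$
The proof of the next Proposition adapts the gap-by-gap construction of \cite[Section 3]{ABRS}.

\begin{prop}\label{deform}
Let $1<r<s$. If $\|t\|_r$ is small enough, there is an IFS $\Phi^t=\{f_i^t\}\in\LL^s$ whose coding map is $x_a^t=x_a+V_t(a)$, and
$$(f_i^t)'(x_a^t)=f_i'(x_a)\qquad\text{for all $i$ and $a$}.$$
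In particular, $\Phi^t$ is isospectral to $\Phi$. As $\|t\|_r\to0$, the maps $f_i^t$ stay bounded in $C^r$ and $\|f_i^t-f_i\|_{C^1}\to0$. All of this is uniform as $\Phi$ runs along a convergent sequence in $\LL^s$.
\end{prop}

\begin{proof}
Let $a\neq a'$ have longest common prefix $w$. Then
\begin{equation}\label{diff}
V_t(a')-V_t(a)=\sum\pm\, t_bF_u'(y_b),
\end{equation}
summed over the pairs $(u,b)$ such that $ub$ is a prefix of exactly one of $a,a'$. For these pairs $|ub|>|w|$, and the corresponding term is $O(\|t\|_r|K_b|^{r-1}|K_{ub}|)$. We sum first over the suffixes $b$ of a given word $ub$, and then over $|ub|$. Both series are dominated by geometric ones, so the absolute values in \eqref{diff} add up to $O(\|t\|_r|K_w|)$.

Define $h(x_a)=x_a+V_t(a)$, and extend $h$ affinely across the gaps. Then $h-\mathrm{id}$ has Lipschitz constant $O(\|t\|_r)$, which we assume is at most $1/2$. Since no word $b$ is constant, $h$ fixes $0$ and $1$. So $h$ is an increasing bi-Lipschitz homeomorphism of $[0,1]$, and $h(X)$ is null.

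Let $I=(x_a,x_{a'})$ be a gap, so that $|I|\asymp|K_w|$. Put $\lambda=|f_i(I)|/|I|$ and
$$\theta_i(I)=\frac{|h(f_i(I))|}{|h(I)|}-\lambda=\frac{V_t(ia')-V_t(ia)-\lambda\,(V_t(a')-V_t(a))}{|h(I)|}.$$
The numerator equals
$$\sum\pm\,t_bF_u'(y_b)\big(f_i'(y_{ub})-\lambda\big)+\sum\pm\,t_b .$$
The first sum is over the same pairs as in \eqref{diff}. The second is over the words $b$ that are a prefix of exactly one of $ia,ia'$. Since $y_{ub}\in K_w$, \eqref{flat} gives $f_i'(y_{ub})-\lambda=O(|K_w|^{r-1})$. So both sums are $O(\|t\|_r|K_w|^r)$, and
\begin{equation}\label{theta}
|\theta_i(I)|=O\big(\|t\|_r|I|^{r-1}\big).
\end{equation}
The same computation proves \eqref{theta} for every exponent in $(1,s)$ in place of $r$, and all the norms of $t$ are finite.

Now define
$$g_i=f_i'\circ h^{-1}+\sum_I\theta_i(I)\rho_{h(I)},\qquad f_i^t(x)=h(f_i(0))+\int_0^xg_i .$$
The integral of $g_i$ over $h(I)$ is $|h(f_i(I))|$. Since $h(X)$ is null, adding over the gaps to the left of $x_a$ gives $f_i^t(h(x_a))=h(x_{ia})$. Also $g_i(h(x_a))=f_i'(x_a)$, and $\|g_i-f_i'\|_\infty\to0$ as $\|t\|_r\to0$. Thus $\Phi^t$ is a hyperbolic IFS with the stated coding map and derivatives.

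Finally, apply Lemma \ref{glue} to $g_i$ with $Y=h(X)$ and $k+\beta=r-1$. Its hypotheses follow from \eqref{theta}, from the fact that $h$ is affine on the gaps, and, when $r>2$, from the linearity of $\Phi$. This bounds $f_i^t$ in $C^r$. Applied to all the exponents below $s$, it shows that $\Phi^t\in\LL^s$.
\end{proof}

\section{On the proof of Theorem \ref{A}}\label{S4}

\subsection{Part a: positive multiplier entropy}
We use the following form of Bourgain's theorem \cite{Bou}.

\begin{thm}[{\cite[Proposition 3.2]{BD}}]\label{SP}
For every $\kappa>0$ there are $k\in\N$ and $\eps_0>0$ with the following property. Let $|\zeta|\geq1$. Let $\nu_1,\dots,\nu_k$ be positive measures on $[1/2,1]$ of mass at most $1$, with $\nu_j(I)\leq C_0|I|^\kappa$ for all intervals of length at least $1/|\zeta|$. Then
$$\Big|\int\e(\zeta x_1\cdots x_k)\,d\nu_1(x_1)\cdots d\nu_k(x_k)\Big|\leq C(C_0,\kappa)\,|\zeta|^{-\eps_0}.$$
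\end{thm}

Since $H$ depends only on the periodic data, it suffices to prove decay for $\Phi$ itself, assuming only that it is $C^{1+\alpha}$. Conditioning on the first letter of $w$ shows that $Q_n(\delta)$ is non-increasing in $n$. Comparing $n$ with $\lfloor\log(1/\delta)\rfloor$, we obtain from $H>0$ a constant $\kappa>0$ such that
\begin{equation}\label{NC}
Q_n(\delta)=O(\delta^\kappa)\qquad\text{for all }\delta\geq e^{-n}.
\end{equation}
Take $k$ and $\eps_0$ from Theorem \ref{SP}, and take $0<\beta<1$ with $\lambda_+^\alpha\leq e^{-2\beta}$. For large $|\xi|$ let $n=\lfloor c\log|\xi|\rfloor$ and $E=e^{\beta n}$. Here $c>0$ is so small that $|\xi|\lambda_-^{(2k+1)n}>E$.

Decompose $\mu$ along the words $W=u_0b_1u_1\cdots b_ku_k$, with all $u_j,b_j\in\A^n$, and fix $u_0,\dots,u_k$. Put $\zeta_j(b)=F_{u_{j-1}b}'(y_{u_j})$. By \eqref{per},
$$\log\zeta_j(b)=-\ell(u_ju_{j-1}b)+\mathrm{const}+O(E^{-2}).$$
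Split the words $b_j$ into the $O(n)$ classes $\{2^{-l_j-1}<\zeta_j\leq2^{-l_j}\}$, and fix one class for each $j$. Let $\nu_j$ be the image under $2^{l_j}\zeta_j$ of the restriction of $\PP$ to that class. By \eqref{NC}, $\nu_j(I)=O(|I|^\kappa)$ whenever $|I|\geq1/E$.

Put $l=\sum_jl_j$. Decompose $\mu$ once more, along the minimal words $w$ with $|\xi|2^{-l}|K_{u_kw}|\leq E$. These do not depend on the $b_j$, and they satisfy $|\xi|2^{-l}|K_{u_kw}|\asymp E$. Thus $|\widehat\mu(\xi)|$ is at most $O(n^k)$ times the largest of the sums
$$S=\Big|\sum_{b_1,\dots,b_k}\PP(b_1)\cdots\PP(b_k)\int\e(\xi F_{Ww}(x))\,d\mu(x)\Big|,$$
where each $b_j$ runs over its class. By the mean value theorem and \eqref{dist},
$$\xi\big(F_{Ww}(x)-F_{Ww}(x')\big)=\zeta\prod_{j=1}^k2^{l_j}\zeta_j(b_j)+O(E^{-1}),\qquad \zeta=\xi2^{-l}\big(F_{u_kw}(x)-F_{u_kw}(x')\big).$$
Here $|\zeta|\leq E$ and $|\zeta|\asymp E|x-x'|$. The Cauchy--Schwarz inequality and Theorem \ref{SP} give
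$$S^2=O\Big(E^{-1}+\iint\min\{1,(E|x-x'|)^{-\eps_0}\}\,d\mu(x)\,d\mu(x')\Big).$$
Since $\mu$ gives polynomially small mass to intervals, this is bounded by a negative power of $E$. Part a.\ follows.

\subsection{Part b: zero multiplier entropy}

\begin{prop}\label{main}
Let $\Phi\in\LL^s$ have $H(\Phi,\p)=0$, and let $\Phi_N$ be as in Lemma \ref{coord}. Let $1<r<s$ and $0<\eta<1$. For all large $N$ in the sequence there are a frequency $\xi$ and a parameter $t$ for $\Phi_N$ such that
\begin{equation}\label{big}
\Big|\int\e\big(\xi(x_a+V_t(a))\big)\,d\PP(a)\Big|\geq|\xi|^{-\eta},
\end{equation}
and such that $|\xi|\to\infty$ and $\|t\|_r\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A} Part b, assuming Proposition \ref{main}]
If $s\leq2$ then $\Phi\in\LL^s(\Phi)$. If $s>2$ then $\LL^s(\Phi)$ contains a conjugate of $\Phi$, by Theorem \ref{B} Part (1). The systems with polynomial decay form the union of the closed sets
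$$\mathcal E_k=\{\Psi\in\LL^s(\Phi):\ |\widehat{\mu_\Psi}(\xi)|\leq k|\xi|^{-1/k}\text{ for all }|\xi|\geq1\},\qquad k\in\N.$$
We show that each $\mathcal E_k$ has empty interior. A neighbourhood of $\Psi\in\LL^s(\Phi)$ contains a $C^{r'}$ ball for some $1<r'<s$. Apply Proposition \ref{main} to $\Psi$, with $r'<r<s$ and $\eta=1/(2k)$. By Proposition \ref{deform}, the systems $(\Psi_N)^t$ lie in $\LL^s(\Phi)$, are bounded in $C^r$, and converge to $\Psi$ in $C^1$. By interpolation they converge in $C^{r'}$. By \eqref{big}, they are outside $\mathcal E_k$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The systems in Part (1) form a non-empty closed subset of $\LL^\infty$, and they have $H=0$ by Theorem \ref{B} Part (3). For such a system the map $g_N$ of Lemma \ref{coord} has constant derivative on $X$. So both Lemma \ref{coord} and Proposition \ref{deform} stay inside this subset, and the argument just given applies to it. For Part (2), apply Theorem \ref{A} with $s=2$ to the system of Theorem \ref{B} Part (4).
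\end{proof}

\subsection{On the proof of Proposition \ref{main}}
In this subsection $F_w$, $K_w$, $x_a$ and $S_b$ refer to $\Phi_N$, and $N$ is large. Since $g_N\to\mathrm{id}$, the estimate \eqref{reg} holds for $\Phi_N$ with the exponent $\chi$ of $\Phi$. Implied constants may depend on all the quantities that are fixed before $N$.

\paragraph{Step 1: Windows.}
Choose $r<q<r_1<s$, and an integer $L\geq2q$ such that
\begin{equation}\label{L}
r(1+D/q)\leq D-4\quad\text{and}\quad r_1D/q\geq D+4\qquad\text{for all }D\geq L.
\end{equation}
Let $J$ be a large integer, to be fixed in Step 5 independently of $N$. Put
$$\eps=\frac1{J+L}\min\Big\{\frac{\chi}{10r_1},\frac1{5J}\Big\},\qquad m=\Big\lfloor\frac N{J+L}\Big\rfloor,\qquad l=\lceil\eps N\rceil,$$
and for $0\leq j\leq J$ put
$$n_j=jm,\qquad D_j=N-n_j,\qquad k_j=\lfloor D_j/q\rfloor,\qquad \kappa_j=e^{-\chi(D_j-D_j/q+3m)}.$$
Then $Lm\leq D_J\leq(L+1)m$, $\ 2lJ\leq m\leq k_j$, and $r_1\eps N\leq\chi m/5$. Also $\delta_N\leq\kappa_0\leq\dots\leq\kappa_J=o(1)$.

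For a sequence $a$, or a word of length $N$, define
$$u_j=a|n_j,\qquad z_j=a_{n_j+1}\cdots a_{n_j+k_j},\qquad b_j=a_{n_j+1}\cdots a_{n_{j+1}+k_{j+1}},$$
the last for $j<J$. The \emph{window} $b_j$ begins with $z_j$ and ends with $z_{j+1}$. It has the form $b_j=w_jz_{j+1}$, where $u_{j+1}=u_jw_j$.

\paragraph{Step 2: A large set of good words.}
Let $\G$, $y$ and $A$ be given by Lemma \ref{coord}. For $1\leq j\leq J$ let $E_j$ be the conditional probability of $\G$ given the first $n_j+k_j$ letters. Since $\int_\G E_j^{-1}\,d\PP\leq1$, H\"older's inequality gives
$$\int_\G E_1\cdots E_J\,d\PP\geq\PP(\G)^{J+1}=e^{-o(N)}.$$
The left side is the average, over independent random words $e_j$ of length $N-n_j-k_j$, of the measure of
$$\G_1=\{\omega\in\G:\ u_jz_je_j\in\G\text{ for all }1\leq j\leq J\}.$$
Fix $e_1,\dots,e_J$ with $\PP(\G_1)\geq e^{-o(N)}$. Define $R_0\equiv1$ and $R_j(z)=A/F_{ze_j}'(y)$. By the chain rule and \eqref{G}, for $\omega\in\G_1$ we have
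$$\log F_{u_j}'(x)=\log R_j(z_j)+O(\delta_N)\qquad\text{at the point }x=F_{z_je_j}(y)\in K_{z_j}.$$

Remove from $\G_1$ the words that violate \eqref{reg}, and those in which some word of length $l$ occurs twice. The latter have measure at most $N^2(\max_ip_i)^l$. So we remove an exponentially small set, which is less than half of $\G_1$.

Put $\gamma=\min\{\frac1{10},\frac13\log(1/\lambda_+)\}$. By the pigeonhole principle, there is a subset $\G_*$ of the remaining words on which:
\begin{itemize}
\item the first $2l$ letters of $z_j$ form a fixed word $M_j$, for each $j<J$;
\item $z_J$ is a fixed word $z$;
\item $|\log R_j(z_j)-\log R_j^*|\leq\gamma/4$ for fixed numbers $R_j^*$, where $R_0^*=1$.
\end{itemize}
There are at most $d^{2lJ+k_J}O(N)^J$ classes, so we can arrange that
\begin{equation}\label{mass}
\PP(\G_*)\geq d^{-(L+3)m}.
\end{equation}
For $\omega\in\G_*$ we have $R_j^*\asymp|K_{u_j}|$ and $|b_j|\leq m+D_j/q$. Hence \eqref{reg}, and \eqref{L} with $D=D_j/m$, give
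\begin{equation}\label{sizes}
\begin{aligned}
|K_{z_j}|^{r_1-1}&\leq\kappa_j,&\qquad R_j^*\,|K_{z_j}|\,\kappa_j&\leq e^{-\chi(N+2m)},\\
R_j^*\,|K_{b_j}|^r&\geq e^{-\chi(N-3m)},&\qquad R_J^*&\leq e^{-\chi(N-(L+2)m)}.
\end{aligned}
\end{equation}
The first inequality and \eqref{flat}, with exponent $r_1$, show that for $\omega\in\G_*$ and $0\leq j\leq J$,
\begin{equation}\label{deriv}
\log F_{u_j}'(x)=\log R_j(z_j)+O(\kappa_j)\qquad\text{for all }x\in K_{z_j}.
\end{equation}

Let $\B_j=\{b_j(\omega):\omega\in\G_*\}$. Each word of $\B_j$ begins with $M_j$. Since words of length $l$ do not repeat, the $M_j$ are distinct and non-constant. So the $\B_j$ are disjoint, and their words may index a parameter.

Call $a\in\A^\N$ \emph{$j$-admissible} if $b_i(a)\in\B_i$ for all $i<j$. Such a sequence need not begin with a prefix of a word of $\G_*$. Nevertheless, we have the following. Put $T_0(b)=y_b$, and for $b\in\B_j$ with $j\geq1$ put $T_j(b)=R_j(z')(y_b-y_{z'})$, where $z'=b|k_j$.

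\begin{cl}\label{c1}
If $a$ is $j$-admissible, then \eqref{deriv} holds for $a$ at the index $j$. If $a$ is $J$-admissible, then
\begin{equation}\label{Y}
Y(a):=x_a-\sum_{j<J}T_j(b_j(a))=R_J(z)\,(x_{\sigma^{n_J}a}-y_z)+O\big(e^{-\chi(N+2m)}\big).
\end{equation}
\end{cl}

\begin{proof}
The first statement is trivial for $j=0$. Let $a$ be $(j+1)$-admissible, and choose $\omega\in\G_*$ with $b_j(\omega)=b_j(a)$. Then $a$ and $\omega$ have the same $z_j$, $w_j$ and $z_{j+1}$. For $x\in K_{z_{j+1}}$ the point $x'=F_{w_j}(x)$ lies in $K_{z_j}$. By the induction hypothesis and \eqref{deriv} for $\omega$,
$$\log\frac{F_{u_{j+1}(a)}'(x)}{F_{u_{j+1}(\omega)}'(x)}=\log\frac{F_{u_j(a)}'(x')}{F_{u_j(\omega)}'(x')}=O(\kappa_j).$$
Since $\kappa_j\leq\kappa_{j+1}$, the estimate \eqref{deriv} at the index $j+1$ passes from $\omega$ to $a$.

For the second statement, note that $u_jb_j=u_{j+1}z_{j+1}$. Therefore
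$$x_a=y_{b_0}+\sum_{j=1}^{J-1}\big(F_{u_j}(y_{b_j})-F_{u_j}(y_{z_j})\big)+\big(F_{u_J}(x_{\sigma^{n_J}a})-F_{u_J}(y_z)\big).$$
Apply the mean value theorem and \eqref{deriv} to each bracket. The errors are $O(R_j^*|K_{z_j}|\kappa_j)$, and \eqref{sizes} bounds them.
\end{proof}

\paragraph{Step 3: A positive cutoff.}
Fix a Schwartz probability density $\psi$ whose Fourier transform $\Lambda(x)=\int\e(xx')\psi(x')\,dx'$ is positive on $(-\gamma,\gamma)$ and zero elsewhere. For instance, take $\Lambda$ to be the normalized autocorrelation of a smooth bump. For $b\in\B_j$ put $s_b(a)=S_b(a)/R_j^*\geq0$, and define
$$\Gamma_j(a)=\sum_{b\in\B_j}\Lambda(s_b(a)-1)\prod_{b'\in\B_j\setminus\{b\}}\Lambda(s_{b'}(a)),\qquad \Gamma=\prod_{j<J}\Gamma_j .$$
At most one term of $\Gamma_j(a)$ is non-zero, so $0\leq\Gamma\leq1$.

\begin{cl}\label{c2}
\begin{enumerate}[(i)]
\item If $\Gamma(a)\neq0$, then $a$ is $J$-admissible, and the non-zero term of $\Gamma_j(a)$ is the one with $b=b_j(a)$.
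\item If $a$ agrees with a word of $\G_*$ in its first $n_J+k_J$ letters, then $\Gamma(a)\geq c$, where $c>0$ does not depend on $N$.
\end{enumerate}
\end{cl}

\begin{proof}
Put $P_n=F_{a|n}'(x_{\sigma^na})$, so that $P_0=1$ and $P_{n+1}\leq\lambda_+P_n$. An occurrence of $b\in\B_j$ at $n$ contributes $(1+o(1))P_n$ to $S_b(a)$. Two occurrences of $M_j$ are more than $l$ apart, since otherwise $M_j$ would contain a word of length $l$ twice. Hence, if $b$ occurs in $a$ for the first time at $n$, then
$$S_b(a)=(1+o(1))P_n .$$
Moreover, if $a$ is $j$-admissible, Claim \ref{c1} gives
\begin{equation}\label{P}
|\log P_{n_j}-\log R_j^*|\leq\gamma/4+o(1).
\end{equation}

(i) Suppose that $a$ is $j$-admissible and that the term of $b\in\B_j$ in $\Gamma_j(a)$ is non-zero. Then $|s_b(a)-1|<\gamma$. So $b$ occurs in $a$, and its first occurrence $n$ satisfies
$$|\log P_n-\log P_{n_j}|\leq2\gamma+\gamma/4+o(1)<\log(1/\lambda_+).$$
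This forces $n=n_j$. Thus $b=b_j(a)$, and $a$ is $(j+1)$-admissible. The statement follows by induction on $j$.

(ii) Here $a$ is $J$-admissible. An occurrence of $M_j$ at $n\neq n_j$ cannot lie within the first $n_J+k_J$ letters. So $n>n_J+k_J-2l\geq n_j+m$. Together, such occurrences contribute $O(\lambda_+^m)$ to $\sum_{b\in\B_j}s_b(a)$. By \eqref{P} we get
$$|s_{b_j}(a)-1|\leq\gamma/2,\qquad \sum_{b'\in\B_j\setminus\{b_j\}}s_{b'}(a)=o(1).$$
Since $\Lambda(x)\geq1-O(|x|)$, it follows that $\Gamma_j(a)\geq\frac12\min_{|x|\leq\gamma/2}\Lambda(x)$.
\end{proof}

\paragraph{Step 4: A Riesz product on the parameters.}
We now use the device from the classical proof of Sidon's theorem (see \cite[Section 5.7]{Rud}). Let $B(\xi)$ be the supremum of the left side of \eqref{big} over the parameters with $\|t\|_r\leq e^{-\chi m}$.

\begin{cl}\label{c3}
If $|\xi|\geq e^{\chi(N-m)}$, then $\ \big|\int\e(\xi Y)\,\Gamma\,d\PP\big|\leq2^J\big(B(\xi)+e^{-\chi N}\big)$.
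\end{cl}

\begin{proof}
Fix $\vartheta\in(\R/\mathbb Z)^J$. Let $Z_b$, for $b\in\B_j$ and $j<J$, be independent random variables with densities
$$\psi(x)\Big(1+\cos2\pi\big(x+\xi T_j(b)-\vartheta_j\big)\Big).$$
These are probability densities because $\Lambda(\pm1)=0$. For $x\geq0$ we have $\Lambda(x+1)=0$, and so
$$\mathbb E\,\e(xZ_b)=\Lambda(x)+\tfrac12\,\e\big(\vartheta_j-\xi T_j(b)\big)\Lambda(x-1).$$
Put $t_b=Z_b/(\xi R_j^*)$ for $b\in\B_j$, and $t_b=0$ for all other words. Then $\xi V_t(a)=\sum_bZ_bs_b(a)$, so
$$\mathbb E\,\e(\xi V_t(a))=\prod_{j<J}\prod_{b\in\B_j}\Big(\Lambda(s_b(a))+\tfrac12\,\e\big(\vartheta_j-\xi T_j(b)\big)\Lambda(s_b(a)-1)\Big).$$
By Claim \ref{c2}(i), the coefficient of $\e(\vartheta_0+\dots+\vartheta_{J-1})$ in this trigonometric polynomial is
$$2^{-J}\,\Gamma(a)\,\e\Big(-\xi\sum_{j<J}T_j(b_j(a))\Big),$$
understood as $0$ when $\Gamma(a)=0$. Multiplying by $\e(\xi x_a)$ and integrating in $a$, we find
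$$\Big|\int\e(\xi Y)\,\Gamma\,d\PP\Big|\leq2^J\sup_\vartheta\ \mathbb E\,\Big|\int\e\big(\xi(x_a+V_t(a))\big)\,d\PP(a)\Big|.$$
There are at most $Jd^N$ variables $Z_b$, the function $\psi$ is Schwartz, and $m\asymp N$. So with probability at least $1-e^{-\chi N}$ all of them satisfy $|Z_b|\leq e^{\chi m}$. On this event the third inequality in \eqref{sizes} gives $\|t\|_r\leq e^{-\chi m}$.
\end{proof}

\paragraph{Step 5: The left edge.}
Put $\Xi=e^{\chi N}$. If $\Gamma(a)\neq0$ then $x_{\sigma^{n_J}a}\in K_z$, so $x_{\sigma^{n_J}a}\geq y_z$. By \eqref{Y},
$$\Xi\,Y(a)\geq-1\qquad\text{whenever }\Gamma(a)\neq0.$$
Let $n$ be the least integer with $\lambda_+^n\leq e^{-\chi(L+3)m}$. Consider the sequences that agree with a word of $\G_*$ in their first $n_J+k_J$ letters and then continue with $0^n$. They satisfy $0\leq x_{\sigma^{n_J}a}-y_z\leq\lambda_+^n$. So $|\Xi\,Y(a)|\leq1$, by \eqref{Y} and the last inequality in \eqref{sizes}. From Claim \ref{c2}(ii) and \eqref{mass} we obtain
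$$\int_{\{|\Xi Y|\leq1\}}\Gamma\,d\PP\geq c\,d^{-(L+3)m}p_0^n\geq e^{-C_1m}.$$
The constant $C_1$ depends only on $L,d,\p,\chi$ and $\lambda_+$, and \emph{not on $J$}. We now fix $J\geq4C_1/(\eta\chi)$, so that $C_1m\leq\eta\chi N/4$.

Fix an integer $k>2C_1/\chi$. Choose $\phi\in C_c^\infty(\R)$ that is non-negative on $[-1,\infty)$, is at least $1$ on $[-1,1]$, and has $k$ vanishing moments. To obtain it, subtract from a non-negative bump a function supported in $[-3,-2]$ with the same first $k$ moments. Then $\phi(x)=\int\check\phi(\zeta)\e(\zeta x)\,d\zeta$, where $\check\phi$ is integrable and $\check\phi(\zeta)=O(|\zeta|^k)$. Splitting this integral at $|\zeta|=e^{-\chi m}$ gives
$$e^{-C_1m}\leq\int\phi(\Xi Y)\,\Gamma\,d\PP\leq O(e^{-k\chi m})+\|\check\phi\|_1\sup_{|\xi|\geq e^{\chi(N-m)}}\Big|\int\e(\xi Y)\,\Gamma\,d\PP\Big|.$$
The first term on the right is negligible. By Claim \ref{c3}, there is $\xi$ with $|\xi|\geq e^{\chi(N-m)}\geq e^{\chi N/2}$ such that, for a constant $c'>0$,
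$$B(\xi)\geq c'e^{-C_1m}>e^{-\eta\chi N/2}\geq|\xi|^{-\eta}.$$
So \eqref{big} holds for some $t$ with $\|t\|_r\leq e^{-\chi m}$. This proves Proposition \ref{main}.\qed

\section{On the proof of Theorem \ref{B}}\label{S5}

\subsection{Part (1): non-linear systems}
The first half of the argument derives Dolgopyat's non-integrability condition, as in \cite{ARW}. Fix $2<r<\min\{s,3\}$. By \eqref{high}, the functions $\NN_w=F_w''/F_w'$ are bounded in $C^{r-2}$. They satisfy
$$\NN_{uw}=(\NN_u\circ F_w)F_w'+\NN_w .$$
Hence $\NN_{v0^k}=\NN_\infty+O(\lambda_+^k)$ for some function $\NN_\infty$, uniformly in $v$. The maps $F_{0^k}/F_{0^k}(1)$ converge to a diffeomorphism $h$ with $h''/h'=\NN_\infty$, and $h$ is of class $C^{s-}$ by \eqref{high}. Put
$$U_i=(\NN_\infty\circ f_i)f_i'+\NN_i-\NN_\infty .$$

Suppose that every $U_i$ vanishes on $X$. Then the second derivatives of the maps $hf_ih^{-1}$ vanish on $h(X)$. These maps need not be contractions. So choose a smooth diffeomorphism $g$ that is $C^1$-close to $h^{-1}$ and is affine near each point of the Cantor set $h(X)$. Then $g\circ h$ conjugates $\Phi$ to a linear hyperbolic IFS, contrary to the hypothesis.

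Thus some $|U_i|$ is bounded below on some $K_w$. For a fixed large $k$, the words $u_1=0^kiw$ and $u_2=0^{k+1}w$ then satisfy $|\NN_{v_1u_1}-\NN_{v_2u_2}|\geq c>0$ on $[0,1]$, for all words $v_1,v_2$. It follows that
$$|\NN_{v_1u_1w'}-\NN_{v_2u_2w'}|\geq c\lambda_-^{|w'|}\qquad\text{for all }v_1,v_2,w'.$$
Put $\theta=\lambda_+^{(r-2)/2}$. Fix $v$, $x$ and an interval $I$ of length $2\theta^n$. Read a random word $a\in\A^n$ from right to left, in blocks of length $|u_1|$. As long as the part $w'$ already read has $c\lambda_-^{|w'|}>2\theta^n$, one of the blocks $u_1,u_2$ would exclude the event $\NN_{va}(x)\in I$. This is the case for a number of steps proportional to $n$. Hence, uniformly in $v$, $x$ and $I$,
\begin{equation}\label{tree}
\PP\{a\in\A^n:\ \NN_{va}(x)\in I\}=O(e^{-c'n})\qquad\text{for some }c'>0.
\end{equation}

Now suppose $H=0$, and apply Lemma \ref{conc}. Write $N=3n$ and $\omega=awb$, with $|a|=|w|=|b|=n$. Fix $w$ so that $\{(a,b):awb\in\G\}$ has measure at least $e^{-o(N)}$. Let $a,a',b,b'$ be independent. By two applications of the Cauchy--Schwarz inequality, with probability at least $e^{-o(N)}$ the four words $awb$, $a'wb$, $awb'$, $a'wb'$ all lie in $\G$. On this event \eqref{G} gives
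$$\Big|\int_{F_{wb}(y)}^{F_{wb'}(y)}(\NN_{va}-\NN_{va'})\,dx\Big|\leq4\delta_N .$$
On the other hand, by \eqref{tree}, outside an exponentially small event we have $b\neq b'$ and $|\NN_{va}(y_w)-\NN_{va'}(y_w)|>\theta^n$. The integrand varies by $O(\theta^{2n})$ on $K_w$. So outside that event the integral is at least a constant times $\theta^n\lambda_-^{2n}$ in absolute value. This contradicts $N^{-1}\log\delta_N\to-\infty$.

\subsection{Prescribing the derivative}
The examples have $d=2$, and they all come from the following Lemma. Let $\tau:\{0,1\}^\N\to\R$ be continuous. Put $L_w=1$ for the empty word, and $L_{iw}=e^{\tau(iw0^\infty)}L_w$. Write $[w]$ for the set of sequences beginning with $w$.

\begin{lem}\label{real}
Suppose that $\|\tau+\log3\|_\infty$ is small enough, and that $\osc_{[iw]}\tau=O_r(L_w^{r-1})$ for every $1<r<s$. Then there is $\Phi\in\LL^s$ with $f_i'(x_a)=e^{\tau(ia)}$.
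\end{lem}

\begin{proof}
We have $\sum_wL_w<\infty$. As in \cite[Section 2.2]{ABRS}, there is a null Cantor set $X=\{x_a\}$, ordered lexicographically and with extreme points $0$ and $1$, whose gaps $I_w=(x_{w01^\infty},x_{w10^\infty})$ have lengths proportional to $L_w$.

Set $g_i(x_a)=e^{\tau(ia)}$. On $I_w$, in the affine coordinate $x\in(0,1)$, let $g_i=c_0+c_1\int_0^x\rho+c_2\rho(x)$. We choose the constants so that $g_i$ matches its values at the endpoints and has mean $L_{iw}/L_w$. Then $|c_1|+|c_2|=O(\osc_{[iw]}\tau)$, so $g_i$ is close to $1/3$. Also $|x_a-x_{a'}|\geq|I_w|$ when $w$ is the longest common prefix of $a$ and $a'$.

By Lemma \ref{glue}, $g_i\in C^{r-1}$ for all $r<s$, and $g_i'=0$ on $X$ if $s>2$. Put $f_0(x)=\int_0^xg_0$ and $f_1(x)=1-\int_x^1g_1$. Adding the lengths of gaps shows that $f_i(x_a)=x_{ia}$.
\end{proof}

\subsection{Part (2): a linear system with positive multiplier entropy}
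Let $\zeta_b$, for $b$ a non-empty binary word, be independent and uniform in $[-1,1]$. Fix a small $\eps>0$ and put
$$\tau(a)=-\log3+\eps\sum_{k\geq1}e^{-k^2}\zeta_{a|k}.$$
Since $L_w\geq4^{-|w|}$, Lemma \ref{real} applies with $s=\infty$ and gives a linear $C^\infty$ IFS. We show that almost surely $H>0$ for every $\p$.

For $|v|\geq N$, $\omega,\omega'\in\A^N$ and $c\in\A^\N$ we have
\begin{equation}\label{form}
\log F_{v\omega}'(x_c)-\log F_{v\omega'}'(x_c)=\eps\sum_be^{-|b|^2}n_b\,\zeta_b .
\end{equation}
Here $n_b$ is the number of occurrences of $b$ in $v\omega c$ that meet the block $\omega$, minus the same number for $\omega'$. The terms with $|b|>N$ add up to $O(e^{-N^2/2})$. The other terms form a linear form in the $\zeta_b$. It is determined by $\omega$, $\omega'$, the last $N$ letters of $v$ and the first $N$ letters of $c$. So at most $16^N$ forms arise.

Put $k=\lfloor\sqrt N\rfloor$. If $n_b\neq0$ for some $b$ of length $k$, then the form is at most $e^{-5N}$ in absolute value with probability at most $\eps^{-1}e^{-4N}$. By the Borel--Cantelli Lemma, almost surely this happens for none of these forms once $N$ is large.

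Fix such a realization, and suppose that $H=0$ for some $\p$. Let $\G$ be given by Lemma \ref{conc}. For $\omega,\omega'\in\G$ the quantity \eqref{form} is at most $2\delta_N$ in absolute value, so $n_b=0$ whenever $|b|=k$. Thus the subwords of length $k$ of all the words of $\G$ belong to one set with at most $2N$ elements. Cutting the words into blocks of length $k$ gives $|\G|\leq(2N)^{N/k}2^k=e^{o(N)}$. Then $\PP(\G)$ is exponentially small, contrary to \eqref{G}.

\subsection{Parts (3) and (4): systems with zero multiplier entropy}
If $\ell$ takes only $e^{o(n)}$ values on $\A^n$, then $Q_n(e^{-n})\geq e^{-o(n)}$, so $H=0$ for every $\p$. Suppose that the $f_i'$ are locally constant on $X$. Then $\ell(w)$ is determined by the numbers of cyclic occurrences in $w$ of the words of some fixed length. So it takes polynomially many values on $\A^n$, and $H=0$. Note also that in this case $\ell(10^k)$ is an affine function of $k$ for large $k$.

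For the examples, let $c_k\to0$ be small numbers. Put $\tau(a)=-\log3+c_k$ if $a$ begins with $10^k1$ for some $k\geq0$, and $\tau(a)=-\log3$ otherwise. The oscillation of $\tau$ on $[iw]$ vanishes unless $iw=10^k$. In that case it is at most $2\sup_{j\geq k}|c_j|$, and $L_w=3^{-k}$. So Lemma \ref{real} applies with $s=\infty$ if $c_k=\eps e^{-k^2}$, and with $s=2$ if $c_k=\eps k3^{-k}$.

In both cases $\ell(w)$ is determined by the multiset of the cyclic distances between consecutive ones in $w$. This is a partition of $|w|$, unless $w$ has no ones. So $\ell$ takes $e^{O(\sqrt n)}$ values on $\A^n$, and $H=0$. Moreover,
$$\ell(0)=\log3,\qquad \ell(10^k)=(k+1)\log3-c_k .$$
This is not eventually affine in $k$. Hence neither system is isospectral to one with locally constant derivatives, which finishes Part (3).

Finally, consider any $C^2$ hyperbolic IFS with $f_0'(0)=1/3$. Then $|K_{0^k}|\asymp3^{-k}$, and $\log(3^kF_{0^k}')$ converges to a Lipschitz function with error $O(3^{-k})$. The fixed point of $F_{10^k}$ is $f_1(0)+O(3^{-k})$. Therefore
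$$\ell(10^k)=k\log3+\mathrm{const}+O(3^{-k}).$$
This is incompatible with $c_k=\eps k3^{-k}$, which proves Part (4).\qed

\end{document}
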